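\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

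\title{A square-root barrier for Bhargava's simultaneous orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be an infinite set of integers. A simultaneous ordering of $E$ is a sequence in $E$ that is a $p$-ordering, in Bhargava's sense, for all primes $p$ at once. Arithmetic progressions, the squares and geometric progressions have such orderings, and Bhargava asked which other sets do. We answer this for all sets that are denser than the squares by a power: a set with a simultaneous ordering either lies between $a+d\NN$ and $a+d\ZZ$ for some $a$ and $d\neq0$, or has at most $x^{1/2+o(1)}$ elements in every interval of length $x$.

We also show that the exponent $1/2$ is forced from the other side. A set with a simultaneous ordering whose counting function exceeds a suitable power of $\log x$ has clusters of diameter $x^{1/2+\eps}$ at arbitrarily large heights $x$. Consequently, the values of a polynomial of degree at least $3$ have no simultaneous ordering, and a convex sequence with a simultaneous ordering is an arithmetic progression, or grows like $n^{2+o(1)}$, or exceeds $\exp(n^{\theta_0})$ infinitely often, where $\theta_0>0$ is absolute.
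\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about sets $E\subset\ZZ$ in which one sequence is greedy with respect to all the $p$-adic valuations. Such a sequence is called a simultaneous ordering of $E$. We show (Theorem~\ref{thm.dense}) that a set with a simultaneous ordering is either essentially an arithmetic progression, or has $O(x^{1/2+\eps})$ elements in each interval of length $x$. The squares show that the exponent cannot be lowered. We then show (Theorem~\ref{thm.cluster}) that such a set, unless it is extremely sparse, also cannot have gaps much wider than those of the squares. For convex sequences the two results meet, and leave only linear, quadratic and at least stretched exponential growth (Theorem~\ref{thm.convex}).

Bhargava \cite{Bharga97} introduced $p$-orderings to define the factorials $n!_E$ of an arbitrary set. In general these are assembled prime by prime, but a simultaneous ordering $(a_n)$ gives the single formula $n!_E=|(a_n-a_0)\cdots(a_n-a_{n-1})|$. This is how $n!$, $(2n)!/2$ and the $q$-factorials arise from $\NN$, the squares and the powers of $q$. Bhargava asked which subsets of $\ZZ$ have a simultaneous ordering \cite[Question 30]{Bharga00}. Adam, Chabert and Fares \cite{AdChFa10} found further examples among orbits of polynomials, and studied the value sets of quadratic polynomials. As far as we know, earlier results on subsets of $\ZZ$ concern particular families of sets; see the surveys \cite{PrRaRe17,Szumow22}.

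More is known about the companion question, in which the set is a whole ring of integers. After work of Wood \cite{Wood03}, of Volkov and Petrov \cite{VolPet13}, and of Byszewski, Fr\k{a}czyk and Szumowicz \cite{ByFrSz17}, it was shown by Fr\k{a}czyk and Szumowicz \cite{FraSzu18} that $\ZZ$ is the only ring of integers of a number field with a simultaneous ordering. We take from these works the idea of comparing the archimedean size of a Vandermonde product with its factorization; the same comparison underlies Gallagher's larger sieve \cite{Gallag71}. For a whole ring, however, the factorials are known in advance. In our problem they are unknown, and most of the work goes into controlling them.

Our starting point is the paper of Grinberg and Petrov \cite{GriPet21}, which treats a $p$-ordering as a greedy algorithm that maximizes a perimeter in an ultrametric setting. That paper and its recent sequel \cite{GriLib26} describe the greedy sets for one ultrametric. Bhargava's question asks when the greedoids that belong to the different primes have an infinite chain in common.

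\section{The setup}

\subsection{Defining simultaneous orderings}

We write $\NN=\{0,1,2,\ldots\}$ and $t_+=\max\{t,0\}$. The letter $p$ always denotes a prime, and $v_p$ is the $p$-adic valuation. If $S$ is a set of primes and $z$ is a nonzero integer, then \defn{$[z]_S$} stands for $\prod_{p\in S}p^{v_p(z)}$.

Let $E$ be an infinite subset of $\ZZ$. For a sequence $(a_0,a_1,\ldots)$ in $E$, set
\[
F_n(z)=(z-a_0)(z-a_1)\cdots(z-a_{n-1}).
\]

\begin{definition}
The sequence is a \defn{$p$-ordering} of $E$ if $v_p(F_n(a_n))\leq v_p(F_n(z))$ for all $n\in\NN$ and $z\in E$. It is a \defn{simultaneous ordering} if it is a $p$-ordering for every $p$, that is, if
\begin{equation}\label{eq.greedy}
F_n(a_n)\mid F_n(z)\qquad\text{for all $n\in\NN$ and $z\in E$.}
\end{equation}
An infinite set that has a simultaneous ordering is called \defn{orderable}.
\end{definition}

The terms of a simultaneous ordering are distinct, since $F_n$ does not vanish on all of $E$. They need not exhaust $E$.

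\subsection{Examples}

The first two examples are classical (see \cite{Bharga00,AdChFa10}).

\begin{example}
Call $E$ \defn{linear} if $a+d\NN\subset E\subset a+d\ZZ$ for some integers $a$ and $d\neq0$. A linear set is orderable: for $a_n=a+dn$ we have $F_n(a+dk)/F_n(a_n)=\binom kn$.
\end{example}

\begin{example}
The squares, the triangular numbers and the powers of an integer $q\geq2$ are orderable, each in its natural order. For $n\geq1$, the quotient $F_n(a_k)/F_n(a_n)$ is $\binom{k+n}{2n}+\binom{k+n-1}{2n}$ in the first case, $\binom{k+n}{2n}$ in the second, and a Gaussian binomial coefficient in the third.
\end{example}

\begin{example}
Let $a_0=0$ and $a_1=1$. For $n\geq1$, let $a_{n+1}$ be any multiple of $F_n(a_n)$ that exceeds $a_n$. Then $F_n(a_n)\mid a_k\mid F_n(a_k)$ for all $k>n\geq1$, so $\{a_0,a_1,\ldots\}$ is orderable.
\end{example}

The last example gives uncountably many very sparse orderable sets, with free choices at every step. Thus an explicit list can only be expected under a hypothesis on growth.

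\subsection{Consequences of greediness}

Fix an orderable set $E$ and a simultaneous ordering $(a_n)$. By \eqref{eq.greedy}, $a_1-a_0$ divides $z-a_0$ for each $z\in E$. In all proofs we replace $E$ by $(E-a_0)/|a_1-a_0|$, so that
\[
a_0=0\qquad\text{and}\qquad a_1=\pm1 .
\]
This changes distances by a constant factor, which is harmless for the theorems of Section~\ref{sect.main}. We set
\[
A_n=\{a_0,a_1,\ldots,a_n\},\qquad n!_E=|F_n(a_n)|,\qquad w_p(n)=v_p(n!_E).
\]
For a finite set $B\subset\ZZ$, let \defn{$V(B)$} be the product of $|b-b'|$ over all unordered pairs of distinct $b,b'\in B$. Thus $V(A_n)=1!_E\,2!_E\cdots n!_E$.

\begin{proposition}\label{prop.known}
Let $m,n\in\NN$.
\begin{enumerate}
\item[\textbf{(a)}] $V(A_n)$ divides $V(B)$ for each $(n+1)$-element subset $B$ of $E$.
\item[\textbf{(b)}] For each $a\in A_n$, the product $\prod_{b\in A_n\setminus\{a\}}(a-b)$ divides $n!_E$.
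\item[\textbf{(c)}] We have $n!\mid n!_E$ and $m!_E\,n!_E\mid(m+n)!_E$.
\end{enumerate}
\end{proposition}

These facts are due to Bhargava \cite{Bharga97,Bharga00}. Parts \textbf{(a)} and \textbf{(b)} are also Theorem 4.1 and Corollary 5.2 in the arXiv version of \cite{GriPet21}, applied for each $p$ to the distance $-v_p(a-b)$ with zero weights.

For $n\geq1$, define the \defn{mean logarithmic distances}
\[
\ell(n)=\binom{n+1}{2}^{-1}\log V(A_n),\qquad
\ell_\ZZ(n)=\binom{n+1}{2}^{-1}\log(1!\,2!\cdots n!).
\]
Then $\ell(1)=0$, and $\ell(n)\geq\ell_\ZZ(n)=\log n+O(1)$. Moreover, $\ell(n)$ is bounded below by a positive constant for $n\geq2$.

\begin{lemma}\label{lem.ell}
Let $n\geq1$.
\begin{enumerate}
\item[\textbf{(a)}] If an interval of length $x$ contains $n+1$ elements of $E$, then $\ell(n)\leq\log x$.
\item[\textbf{(b)}] We have $n\ell(n)\leq\log n!_E\leq2n\ell(2n)$.
\end{enumerate}
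\end{lemma}

\begin{proof}
Part \textbf{(a)} follows from Proposition~\ref{prop.known} \textbf{(a)}. Multiplying Proposition~\ref{prop.known} \textbf{(b)} over all $a\in A_n$ gives $V(A_n)^2\leq(n!_E)^{n+1}$, and Proposition~\ref{prop.known} \textbf{(c)} gives $(n!_E)^{n+1}\leq V(A_{2n})$. This proves \textbf{(b)}.
\end{proof}

\section{The main theorems}\label{sect.main}

Our first theorem determines all orderable sets above the square-root threshold.

\begin{theorem}\label{thm.dense}
Let $E\subset\ZZ$ be orderable and not linear. Then, for each $\eps>0$, there is a constant $C$ such that every interval of length $x\geq1$ contains at most $Cx^{1/2+\eps}$ elements of $E$.
\end{theorem}

The second one points in the opposite direction.

\begin{theorem}\label{thm.cluster}
For each $\eps>0$ there is a $D>0$ with the following property. Let $E\subset\ZZ$ be orderable, and assume that $|E\cap[-x,x]|\geq(\log x)^D$ for all large $x$. Then, for each $k\in\NN$, there are infinitely many $b\in E$ such that at least $k$ elements of $E$ lie within distance $|b|^{1/2+\eps}$ of $b$.
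\end{theorem}

In both theorems, the squares show that $1/2$ cannot be replaced by a smaller number.

A set $\{e_0<e_1<\cdots\}$ is \defn{convex} if its gaps $e_{n+1}-e_n$ are weakly increasing.

\begin{theorem}\label{thm.convex}
There is an absolute constant $\theta_0>0$ such that each convex orderable set $\{e_0<e_1<\cdots\}$ satisfies one of the following:
\begin{enumerate}
\item[\textbf{(i)}] It is an arithmetic progression.
\item[\textbf{(ii)}] We have $e_n=n^{2+o(1)}$ as $n\to\infty$.
\item[\textbf{(iii)}] We have $e_n>\exp(n^{\theta_0})$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Bhargava's three examples realize the three cases. Before turning to the proofs, let us draw two concrete conclusions.

\begin{corollary}\label{cor.poly}
\begin{enumerate}
\item[\textbf{(a)}] Let $f$ be an integer-valued polynomial of degree at least $3$. Then neither $f(\NN)$ nor $f(\ZZ)$ is orderable. More generally, there is an absolute constant $D$ such that no $E\subset f(\ZZ)$ with $|E\cap[-x,x]|\geq(\log x)^D$ for all large $x$ is orderable.
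\item[\textbf{(b)}] For real $c\geq1$, the set $\{\lfloor n^c\rfloor\mid n\in\NN\}$ is orderable if and only if $c\in\{1,2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
\textbf{(a)} On each of the two tails of $\ZZ$, the polynomial $f$ is monotone, and its consecutive values near a large $b$ differ by $\gg|b|^{2/3}$. Hence at most two values of $f$ lie within $|b|^{3/5}$ of $b$ when $|b|$ is large. Apply Theorem~\ref{thm.cluster} with $\eps=1/10$ and $k=3$.

\textbf{(b)} Theorem~\ref{thm.dense} excludes $1<c<2$. For $c>2$ the gaps near $b$ are $\gg b^{1-1/c}$, so Theorem~\ref{thm.cluster} applies.
\end{proof}

Some growth condition is needed in part \textbf{(a)}, since the powers of $8$ form an orderable set of cubes.

\section{Regular scales}

The function $\ell$ may grow erratically. We shall work only at those $n$ where it has not just grown quickly.

\begin{definition}
Let $\beta\geq1$. An integer $n\geq2$ is \defn{$\beta$-regular} if
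\[
\ell(n)-\ell(m)\leq\beta\log(n/m)\qquad\text{for all $m\in\{1,2,\ldots,n\}$.}
\]
\end{definition}

At such a scale, all points of $A_n$ have nearly the same product of distances to the others. Hence the factorization of $n!_E$ can be examined from the first few points of the ordering. This is part \textbf{(c)} of the next lemma.

\begin{lemma}\label{lem.regular}
Let $n$ be $\beta$-regular. Then:
\begin{enumerate}
\item[\textbf{(a)}] $\log n!_E\leq n(\ell(n)+\beta/2)$.
\item[\textbf{(b)}] $\log\diam A_n\leq\ell(n)+6\beta$.
\item[\textbf{(c)}] For each set $S$ of primes and each $J\in\{1,2,\ldots,n\}$, we have
\[
\log[n!_E]_S\leq3\beta n+\log J!_E+\frac1J\sum_{i=J}^n\log[F_J(a_i)]_S .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} From $n!_E=V(A_n)/V(A_{n-1})$ we get
\[
\log n!_E=n\ell(n)+\binom n2\bigl(\ell(n)-\ell(n-1)\bigr),
\]
and regularity gives $\ell(n)-\ell(n-1)\leq\beta/(n-1)$.

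\textbf{(b)} Let $a\in A_n$, and let $r_1\leq\cdots\leq r_n$ be the distances from $a$ to the other points of $A_n$. Lemma~\ref{lem.ell} \textbf{(a)} gives $\log(2r_m)\geq\ell(m)$. Hence the numbers
\[
x_m=\log(2r_m)-\ell(n)+\beta\log(n/m)
\]
are nonnegative. By Proposition~\ref{prop.known} \textbf{(b)}, the quotient $q_a=n!_E/(r_1\cdots r_n)$ is a positive integer. Using \textbf{(a)} and $\sum_{m\leq n}\log(n/m)\leq n$, we find
\begin{equation}\label{eq.deficit}
\log q_a+\sum_{m=1}^nx_m\leq n(\log2+\beta/2+\beta)\leq3\beta n .
\end{equation}
If $a$ is a suitable one of the two extreme points of $A_n$, then $2r_m\geq\diam A_n$ for at least $n/2$ indices $m$. These indices satisfy $x_m\geq\log\diam A_n-\ell(n)$, and \textbf{(b)} follows.

\textbf{(c)} By \eqref{eq.deficit}, each $a\in A_n$ satisfies
\[
\log[n!_E]_S\leq3\beta n+\sum_{b\in A_n\setminus\{a\}}\log[a-b]_S .
\]
Average this over $a\in A_{J-1}$. For each such $a$, the terms with $b\in A_{J-1}$ contribute at most $\log J!_E$, by Proposition~\ref{prop.known}.
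\end{proof}

\section{The factorials of a dense set}

For $m\geq1$, define the \defn{arithmetic excess} and the \defn{archimedean excess}
\[
X(m)=\sum_p\left(\frac{w_p(m)}m-\frac1p\right)_+\log p,\qquad
\xi(m)=1+\bigl(\ell(m)-\log m\bigr)_+ .
\]
Throughout this section, we fix $\beta\in(1,2)$, and ``regular'' means ``$\beta$-regular''. The letter $C$ denotes positive constants that depend only on the ordering and on $\beta$. A subscript indicates a further dependence.

\begin{proposition}\label{prop.bounded}
Assume that there are infinitely many regular integers. Then the function $X$ is bounded, and $\diam A_n\leq Cn$ for infinitely many $n$.
\end{proposition}

The proof iterates the following contraction.

\begin{lemma}\label{lem.contract}
There is a $\delta\in(0,1)$ such that, for each $\eta>0$, we have
\[
X(m)\leq C_\eta+\eta\,\xi(n)\qquad\text{whenever $n$ is regular and $1\leq m\leq n^\delta$.}
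\]
\end{lemma}

\begin{proof}
Choose $\sigma=1/2+\eps$ with $1/2<\sigma<1/\beta$. Set $\kappa=(1-\beta\sigma)/2$ and $\delta=\kappa\eps/5$. We may assume that $n$ is large in terms of $\eta$. Write $\xi=\xi(n)$ and $t_p=w_p(m)/m$.

\textit{Step 1: Passing to a progression.} Let $I$ be the smallest interval of integers containing $A_n$, and let $x=|I|$. Regularity gives $\ell(n)\leq\beta\log n$. By Lemma~\ref{lem.regular} \textbf{(b)}, we thus have
\[
n<x\leq Cn^\beta\qquad\text{and}\qquad x\leq Cne^{\xi}.
\]
Among all arithmetic progressions $P\subset I$, choose one that maximizes $|A_n\cap P|/|P|^\sigma$. Put $B=A_n\cap P$, $y=|P|$ and $\rho=|B|/y$. Comparison with $I$ gives
\[
|B|\geq y^\sigma n/x^\sigma\geq y^\sigma n^\kappa .
\]
So $y\geq|B|\geq n^\kappa$ and $1\geq\rho\geq(n/x)(x/y)^{1-\sigma}$. The common difference $M\geq1$ of $P$ is at most $2x/y$. Therefore
\begin{equation}\label{eq.rho}
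1/\rho\leq y^{1/2-\eps},\qquad\log(1/\rho)\leq C\xi,\qquad\log M\leq C\xi .
\end{equation}
If $q$ is coprime to $M$, then a residue class modulo $q$ meets $P$ in a progression with at most $y/q+1$ terms. By maximality,
\begin{equation}\label{eq.spread}
|B\cap(a+q\ZZ)|\leq|B|\,(q^{-\sigma}+y^{-\sigma})\qquad\text{for all $a\in\ZZ$.}
\end{equation}

\textit{Step 2: A single prime $p\nmid M$.} Let $B'=B\setminus A_{m-1}$, so that $|B'|\geq|B|/2$. For $z\in\ZZ$, let $N_{p,j}(z)$ be the proportion of those $i\in\{0,\ldots,m-1\}$ that satisfy $a_i\equiv z\pmod{p^j}$. For $b\in B'$, set $R_p(b)=\sum_{j\geq2}N_{p,j}(b)$; only $j\leq\log_2x$ contribute to this sum. By \eqref{eq.greedy},
\begin{equation}\label{eq.heavy}
t_p\leq v_p(F_m(b))/m=N_{p,1}(b)+R_p(b)\qquad\text{for all $b\in B'$.}
\end{equation}
Let $\EE$ denote the average over $b\in B'$. Since $y^{-\sigma}\log x=o(n^{-\kappa/2})$, the bound \eqref{eq.spread} gives
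\[
\EE N_{p,1}\leq2p^{-\sigma}+n^{-\kappa/2},\qquad \EE R_p\leq Cp^{-2\sigma}+n^{-\kappa/2}.
\]
If $t_p>0$, then $t_p\geq n^{-\delta}$, so \eqref{eq.heavy} forces $p^\sigma\leq Cn^\delta$. Then $p\leq n^{2\delta}$, and hence $p^{-2\sigma}\geq n^{-4\delta}\geq n^{-\kappa/2}$. We conclude that each $p\nmid M$ with $t_p>0$ satisfies
\begin{equation}\label{eq.single}
p\leq n^{2\delta},\qquad t_p\leq Cp^{-\sigma},\qquad\EE R_p\leq Cp^{-1-2\eps}.
\end{equation}

\textit{Step 3: Sieving with the primes $p\nmid M$.} Let $Q\in\{1,2,4,\ldots\}$. Let $\calP$ be the set of primes $p\in(Q,2Q]$ with $p\nmid M$ and $t_p>1/p$, and set $T=\sum_{p\in\calP}(t_p-1/p)$. Assume that $\calP\neq\varnothing$, so that $Q\leq n^{2\delta}$. Let $k$ be the least positive integer with $(2Q)^{(1-\eps)k}\geq1/\rho$. Then $(2Q)^k\leq2Q\rho^{-1/(1-\eps)}$, and \eqref{eq.rho} yields
\begin{equation}\label{eq.k}
k\log2Q\leq\log2Q+C\xi,\qquad(2Q)^{2k}\leq4n^{4\delta}y^{1-\eps}\leq y .
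\end{equation}
We claim that, for a sufficiently large constant $C'$,
\begin{equation}\label{eq.T}
T\leq C'kQ^{-\eps/2}.
\end{equation}

[\textit{Proof of \eqref{eq.T}:} Suppose that this fails. For $p\in\calP$, the $p$-periodic function $\min\{t_p,N_{p,1}(z)\}$ has mean at most $1/p$ over a period. Let $g_p(z)$ be this function minus its mean. By \eqref{eq.heavy}, each $b\in B'$ satisfies
\[
\sum_{p\in\calP}g_p(b)\geq T-\sum_{p\in\calP}R_p(b).
\]
By \eqref{eq.single}, the last sum has average at most $CQ^{-2\eps}\leq T/4$. Hence $\sum_pg_p(b)\geq T/2$ for at least half of the $b\in B'$, and thus for at least $\rho y/4$ elements of $P$.

We have $|g_p|\leq t_p\leq CQ^{-1/2}$, and the mean squares of the $g_p$ add up to at most $\sum_{p\in\calP}t_p/p\leq(T+1)/Q$. Because of \eqref{eq.k}, the large sieve in the form of Lemma~\ref{lem.sieve} applies. It gives
\[
\rho\leq20\left(\frac{C\max\{k^2,\,k(T+1)\}}{QT^2}\right)^k\leq20\left(\frac{CQ^{\eps-1}}{C'}\right)^k .
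\]
For large $C'$, this is less than $(2Q)^{-(1-\eps)k}$, contrary to the choice of $k$.]

By \eqref{eq.k} and \eqref{eq.T}, the primes in $\calP$ contribute at most $CQ^{-\eps/2}(\log2Q+\xi)$ to $X(m)$. Choose a power of two $Q_0$, depending on $\eta$, such that the sum of these bounds over $Q\geq Q_0$ is at most $C+\eta\xi/2$. The primes $p\leq Q_0$ with $p\nmid M$ contribute at most $C_\eta$, by \eqref{eq.single}.

\textit{Step 4: The primes $p\mid M$.} Let $S$ be the set of these primes, and let $J$ be a positive integer, to be chosen in terms of $\eta$. Let $r(d)$ be the number of roots of $F_J$ modulo $d$. This function is multiplicative, and $r(p^j)\leq C_J$. Indeed, if $p^j\mid F_J(z)$, then the root $a_i$ of $F_J$ that is $p$-adically nearest to $z$ satisfies $v_p(z-a_i)\geq j-v_p(F_J'(a_i))$. In the following sums, $d$ ranges over the positive integers composed of primes in $S$. We have
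\[
1\leq Z:=\sum_dr(d)\,d^{-1/(8J)}\leq\prod_{p\mid M}\left(1+\frac{C_J}{p^{1/(8J)}-1}\right)\leq C_JM^{1/8},
\]
since the factor at $p$ is at most $p^{1/8}$ once $p$ is large in terms of $J$.

For $J\leq i\leq n$, let $d_i=[F_J(a_i)]_S$, so that $d_i\leq x^J$. For $s\geq0$, the number of $i$ with $d_i\geq e^s$ is at most $n$, and also at most
\[
\sum_{e^s\leq d\leq x^J}r(d)\left(\frac xd+1\right)\leq Zxe^{-s/2}+Zx^{1/8}.
\]
Here $Zx^{1/8}\leq C_Jx^{1/4}\leq C_J\sqrt n$. Integrating over $0\leq s\leq J\log x$ and using \eqref{eq.rho}, we obtain
\[
\sum_{i=J}^n\log d_i\leq2n\bigl(1+\log(Zx/n)\bigr)+C_J\sqrt n\log x\leq n(C_J+C\xi),
\]
where the last $C$ does not depend on $J$. Proposition~\ref{prop.known} \textbf{(c)} gives $w_p(n)\geq\lfloor n/m\rfloor w_p(m)\geq nt_p/2$. Hence, by Lemma~\ref{lem.regular} \textbf{(c)},
\[
\sum_{p\mid M}t_p\log p\leq\frac2n\log[n!_E]_S\leq C_J+\frac{C\xi}{J}.
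\]
For large $J$ this is at most $C_\eta+\eta\xi/2$. Together with Step 3, this proves Lemma~\ref{lem.contract}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.bounded}]
If $p>2m$ and $w_p(m)>0$, then $w_p(m)/m\leq2(w_p(m)/m-1/p)$. Thus Lemma~\ref{lem.ell} \textbf{(b)} and Mertens' estimate $\sum_{p\leq2m}(\log p)/p=\log m+O(1)$ give
\begin{equation}\label{eq.xiX}
\xi(m)\leq2X(m)+C .
\end{equation}

Suppose that $\xi(n)\to\infty$ along the regular $n$. Let $n$ be regular and large, and put $N=\lfloor n^\delta\rfloor$. By \eqref{eq.xiX} and Lemma~\ref{lem.contract} with $\eta=\delta/16$, we have $\xi(m)\leq(\delta/4)\xi(n)$ for all $m\leq N$. Let $n'$ minimize $\ell(m)-\beta\log m$ over $1\leq m\leq N$. Comparing $n'$ with $N$, and using $\ell(n')\geq\log n'-C$ and $\xi(n)\leq1+(\beta-1)\log n$, we get
\[
(\beta-1)\log(N/n')\leq\xi(N)+C\leq\frac\delta4(\beta-1)\log n+C .
\]
Hence there is an $n_0$ such that each regular $n\geq n_0$ gives rise to a regular $n'$ with
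\[
n^{\delta/2}\leq n'<n\qquad\text{and}\qquad\frac{\xi(n')}{\log n'}\leq\frac12\cdot\frac{\xi(n)}{\log n}.
\]
Start from a regular $n$ and repeat this step until the result falls below $n_0$. The number of steps tends to infinity with $n$. But the ratio $\xi(n)/\log n$ is at most $C$ at the start, and at least $1/\log n_0$ at the end. This is a contradiction.

So $\xi(n)\leq C$ for infinitely many regular $n$. Applying Lemma~\ref{lem.contract} and Lemma~\ref{lem.regular} \textbf{(b)} to these $n$ proves both claims.
\end{proof}

\section{From bounded excess to progressions}

We now compare two effects of a $p$-adic restriction on $E$: it raises the factorials, and it spreads $E$ out on the real line. The second effect turns out to be strictly larger, unless the restriction is to a single residue class.

\begin{proof}[Proof of Theorem~\ref{thm.dense}]
Assume that the bound fails for some $\eps>0$. We must show that $E$ is linear. By Lemma~\ref{lem.ell} \textbf{(a)}, we have $\ell(n)\leq\log(n+1)/(1/2+\eps)$ for infinitely many $n$. Choose $\beta\in(1,2)$ with $\beta>1/(1/2+\eps)$. Then $\ell(n)-\beta\log n$ is not bounded below. Each $n\geq2$ at which it reaches a new minimum is $\beta$-regular, so Proposition~\ref{prop.bounded} applies.

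By Proposition~\ref{prop.known} \textbf{(c)} and Fekete's lemma,
\[
\tau_p:=\lim_{m\to\infty}\frac{w_p(m)}m=\sup_{m\geq1}\frac{w_p(m)}m\geq\frac1{p-1}.
\]
(This limit is the valuative capacity of \cite{Chaber01}.) Since $X$ is bounded,
\begin{equation}\label{eq.conv}
\sum_p\left(\tau_p-\frac1p\right)\log p<\infty .
\end{equation}
Put $\lambda_p=\bigl(\tau_p-\frac1{p-1}\bigr)\log p\geq0$, so that $\sum_p\lambda_p<\infty$. Let $Y_p$ be the closure of $E$ in the ring $\ZZ_p$ of $p$-adic integers, let $h_p$ be its Haar measure, and let $h=\prod_ph_p$.

\textit{Step 1: We have $\limsup_n(\ell(n)-\ell_\ZZ(n))\leq\sum_p\lambda_p$.} Indeed,
\[
\ell(n)-\ell_\ZZ(n)=\sum_p\binom{n+1}2^{-1}\Delta_p\log p,\qquad\text{where }\Delta_p=\sum_{m=1}^n\bigl(w_p(m)-v_p(m!)\bigr).
\]
For fixed $p$, the summand tends to $\lambda_p$. It remains to bound the tail of the sum. Since $w_p(m)\leq\lfloor m\tau_p\rfloor$ and $v_p(m!)\geq\lfloor m/p\rfloor$, the number $\Delta_p$ is at most the number of pairs $(j,m)$ of positive integers with $m\leq n$ and $m/p<j\leq m\tau_p$. For a given $j\leq n\tau_p$, the integer $m$ lies between $j/\tau_p$ and $\min\{jp,n\}$. This interval has length at most $n(\tau_p-1/p)/\tau_p$. Therefore
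\[
\Delta_p\leq n^2(\tau_p-1/p)+n\tau_p,
\]
and $\Delta_p=0$ if $\tau_p<1/n$. As in the proof of \eqref{eq.xiX}, the sum of $\tau_p\log p$ over the primes with $\tau_p\geq1/n$ is $O(\log n)$. Now \eqref{eq.conv} gives the claim.

\textit{Step 2: We have $\sum_p\log(1/h_p)\leq\sum_p\lambda_p$.} Let $h'>h$. The proportion of the classes modulo $p^j$ that meet $E$ tends to $h_p$ as $j\to\infty$. So, by the Chinese remainder theorem, there is a $q$ such that $E$ meets at most $h'q$ classes modulo $q$. Hence
\begin{equation}\label{eq.density}
\text{an interval of length $x$ contains at most $h'x+q$ elements of $E$.}
\end{equation}
If $b_0<\cdots<b_n$ are the elements of $A_n$, then $b_j-b_i\geq\max\{j-i,\,(j-i-q)/h'\}$ for $i<j$. Thus $\liminf_n(\ell(n)-\ell_\ZZ(n))\geq\log(1/h')$. Let $h'\to h$ and use Step 1. In particular, all $h_p$ are positive.

\textit{Step 3: Each $Y_p$ is the union of a ball and a null set.} Write $h_p=p^{-k-\vartheta}$ with $k=k_p\in\NN$ and $0\leq\vartheta<1$. Let $\nu$ be the Haar measure restricted to $Y_p$ and scaled to have mass $1$. By continuity, $v_p(F_m(z))\geq w_p(m)$ for all $z\in Y_p$. Integrate this against $\nu$, and divide by $m$. This gives
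\[
\tau_p\leq\sum_{j\geq1}\max_a\nu(a+p^j\ZZ_p)\leq\sum_{j\geq1}\min\{1,p^{k+\vartheta-j}\}=k+\frac{p^\vartheta}{p-1}\leq k+\vartheta+\frac1{p-1}.
\]
The last inequality holds by convexity, and is strict unless $\vartheta=0$. So $\lambda_p\leq\log(1/h_p)$ for every $p$, and Step 2 forces equality throughout. Hence $\vartheta=0$, and some ball $U_p=c_p+p^{k_p}\ZZ_p$ has $\nu(U_p)=1$. This ball has Haar measure $h_p$. As $Y_p$ is closed, it follows that $U_p\subset Y_p$ and that $Y_p\setminus U_p$ is a compact null set.

Since $\sum_pk_p\log p<\infty$, the product $M=\prod_pp^{k_p}=1/h$ is a positive integer. All values of $F_m$ on $U_p$ are divisible by $p^{w_p(m)}$, and the $m$-th difference of $F_m$ with step $p^{k_p}$ is $p^{k_pm}m!$. Therefore
\begin{equation}\label{eq.divides}
m!_E\mid M^m\,m!\qquad\text{for all $m\in\NN$.}
\end{equation}

\textit{Step 4: We have $M=1$.} Suppose that $p\mid M$. Since $a_1-a_0=\pm1$, some $z\in\{a_0,a_1\}$ lies outside $U_p$. Let $n\to\infty$ through integers with $\diam A_n\leq Cn$, and set $\Pi_n=\prod_{b\in A_n\setminus\{z\}}|z-b|$. By \eqref{eq.density}, the $m$-th smallest factor is at least $(m-q)/(2h')$. Since $h'>1/M$ is arbitrary,
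\begin{equation}\label{eq.lower}
\log\Pi_n\geq\log(M^nn!)-n\log2-o(n).
\end{equation}

For $j\geq1$, count the $b\in A_n\setminus\{z\}$ with $b\equiv z\pmod{p^j}$. There are at most $\min\{n,2Cn/p^j\}$ of them. If $j\geq k_p$, there are only $o(n)$, since they lie in the compact null set $Y_p\setminus U_p$, which meets an arbitrarily small proportion of the classes modulo a high power of $p$. Summing over $j$ gives $v_p(\Pi_n)\leq(k_p-1)n+o(n)$. On the other hand, $v_p(M^nn!)=\bigl(k_p+\frac1{p-1}\bigr)n+o(n)$, and $\Pi_n\mid M^nn!$ by \eqref{eq.divides} and Proposition~\ref{prop.known} \textbf{(b)}. Hence
\[
\log\Pi_n\leq\log(M^nn!)-\frac{p\log p}{p-1}\,n+o(n).
\]
This contradicts \eqref{eq.lower}, because $p\log p/(p-1)>\log2$.

So $M=1$, and \eqref{eq.divides} yields $V(A_n)\leq1!\,2!\cdots n!$. This is possible only if $A_n$ consists of $n+1$ consecutive integers. The sets $A_n$ are nested, so $E$ contains all integers of a half-line. Thus $E$ is linear.
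\end{proof}

\section{Windows and clusters}

\subsection{The window inequality}

A \defn{window} is a set $\{a_s,a_{s+1},\ldots,a_{s+H}\}$ of consecutive terms of the ordering. For $t\geq1$, let $u_p(t)=w_p(t)-w_p(t-1)$. This is a nonnegative integer, which we call the \defn{jump} of $w_p$ at $t$.

\begin{lemma}\label{lem.window}
Let $p$ be a prime.
\begin{enumerate}
\item[\textbf{(a)}] The window $W=\{a_s,\ldots,a_{s+H}\}$ satisfies
\[
v_p(V(W))\leq\min\left\{\sum_{r=1}^Hr\,u_p(s+r),\ \sum_{r=1}^H(H+1-r)\,u_p(s+r)\right\}.
\]
\item[\textbf{(b)}] If $1\leq s\leq j$, then $v_p(F_s(a_j))\leq w_p(s)+\max_{i<s}v_p(a_j-a_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Let $i,j\in\{s,\ldots,s+H\}$. Proposition~\ref{prop.known} \textbf{(b)} and \eqref{eq.greedy} give, respectively,
\begin{align*}
\sum_{i<k\leq s+H}v_p(a_k-a_i)&\leq w_p(s+H)-w_p(i),\\
\sum_{s\leq k<j}v_p(a_j-a_k)&=w_p(j)-v_p(F_s(a_j))\leq w_p(j)-w_p(s).
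\end{align*}
Sum the first inequality over $i$, and the second over $j$.

\textbf{(b)} Choose $i<s$ maximizing $v_p(a_j-a_i)$; in the language of \cite{GriPet21}, $a_i$ is a projection of $a_j$ onto $A_{s-1}$. Then $v_p(a_j-a_k)\leq v_p(a_i-a_k)$ for all other $k<s$. By Proposition~\ref{prop.known}, the latter valuations add up to at most $w_p(s-1)\leq w_p(s)$.
\end{proof}

Here is the source of the exponent $1/2$ in Theorem~\ref{thm.cluster}. A lone jump of size $1$ at position $r$ contributes at most $\min\{r,H+1-r\}$ to $v_p(V(W))$. Summed over the windows, this is about $H^2/4$, which is half of the number of pairs in a window. If all jumps were alone in their windows, the mean logarithmic distance inside the windows of $A_n$ would thus be at most about $\frac1{2n}\log n!_E$. We shall choose $H$ so that most jumps behave as if they were alone.

\subsection{Finding close pairs}

\begin{proposition}\label{prop.close}
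For each $\eps\in(0,1/10]$ there is a $\theta=\theta(\eps)>0$ with the following property. Assume that $\ell(m)\leq m^\theta$ for all large $m$, and let $k\in\NN$. Then, for each sufficiently large integer $N$, there is an $n\in[N^{1-\eps},N]$ such that:
\begin{enumerate}
\item[\textbf{(a)}] We have $\ell(\lfloor\eps n/8\rfloor)\geq(1-\eps)\ell(n)$.
\item[\textbf{(b)}] At least $\eps n/4$ elements of $A_n$ have at least $k$ other elements of $A_n$ within distance $e^{(1/2+\eps)\ell(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an integer $R$ such that $\eta=1/R$ satisfies $0<\eta\leq\eps/100$ and $\eta\log(9/\eps)\leq\eps$. Put $c=3R\log R$ and $\theta=\min\{\eta^2/2,\,1/(2c+8)\}$. All estimates below are for large $N$.

\textit{Step 1: Choosing $n$.} Let $n$ minimize $\ell(m)/m^\eta$ over $2\leq m\leq N$, and put $L=\ell(n)$. Then $Ln^{-\eta}\leq N^{\theta-\eta}$, and $L$ is bounded away from $0$. Hence $n\geq N^{1-\eta}$. So $L\to\infty$ as $N\to\infty$, and $L\leq n^\theta$. For $2\leq m\leq n$ we have
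\[
\ell(m)\geq L(m/n)^\eta\geq L-\eta L\log(n/m).
\]
The outer inequality also holds for $m=1$, since $\eta\log n\geq1$. This proves \textbf{(a)}, and shows that $n$ is $\eta L$-regular. Lemma~\ref{lem.regular} gives
\begin{equation}\label{eq.size}
\log n!_E\leq(1+\eta)nL\qquad\text{and}\qquad\diam A_n\leq e^{2L}.
\end{equation}
In particular, $v_p(a-b)\leq K:=3L$ for all $p$ and all distinct $a,b\in A_n$. Set
\[
n_1=\lfloor(1-\eta)n\rfloor,\qquad\Lambda=\lceil R\log K\rceil,\qquad G=2R^{2\Lambda}+1 .
\]
Then $G\leq L^c\leq\sqrt n$.

\textit{Step 2: Removing the primes with crowded jumps.} Let $S$ be the set of primes $p$ such that $w_p(s+G)-w_p(s)>K$ for some $s\in\{0,\ldots,n_1-G\}$. For such $p$ and $s$, and for $n_1\leq j\leq n$, we get from \eqref{eq.greedy} and Lemma~\ref{lem.window} \textbf{(b)} that
\[
v_p(F_{s+G}(a_j))\geq w_p(s+G)>w_p(s)+K\geq v_p(F_s(a_j)).
\]
Thus $a_j$ is congruent modulo $p$ to one of $a_s,\ldots,a_{s+G-1}$. So at least $\eta n$ elements of $A_n$ lie in at most $G$ classes modulo $p$. By the Cauchy--Schwarz inequality, $v_p(V(A_n))\geq\eta^2n^2/(4G)$. Since $\log V(A_n)\leq n^2L$, we conclude that
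\[
|S|\leq\frac{4GL}{\eta^2\log2}\leq L^{c+2}.
\]

Let $J=\lceil L^{c+3}\rceil\leq n$. Lemma~\ref{lem.window} \textbf{(b)} and \eqref{eq.size} give $\log[F_J(a_i)]_S\leq\log J!_E+2L|S|$ for $J\leq i\leq n$. Also, $\ell(2J)\leq(2J)^\theta\leq\sqrt L$. Hence Lemma~\ref{lem.regular} \textbf{(c)} and Lemma~\ref{lem.ell} \textbf{(b)} yield
\begin{equation}\label{eq.S}
\log[n!_E]_S\leq3\eta nL+4n\ell(2J)+2n\leq4\eta nL .
\end{equation}

\textit{Step 3: Choosing $H$.} Let $p\notin S$, and let $t\in\{1,\ldots,n_1\}$ satisfy $u_p(t)>0$. Let $\mu_{p,t}(H)$ be the sum of $u_p(t')$ over all $t'\in\{1,\ldots,n_1\}$ with $|t'-t|\leq H$. For $H\leq R^{2\Lambda}$, the definition of $S$ gives $1\leq\mu_{p,t}(H)\leq K$. Therefore
\[
\sum_{l=\Lambda+1}^{2\Lambda}\log\frac{\mu_{p,t}(R^l)}{\mu_{p,t}(R^{l-1})}\leq\log K\leq\eta\Lambda .
\]
Multiply by $u_p(t)\log p$, and sum over these $p$ and $t$. By the pigeonhole principle, there is an $H=R^l$ with $\Lambda<l\leq2\Lambda$ such that the numbers $\gamma_{p,t}=\log\bigl(\mu_{p,t}(H)/\mu_{p,t}(\eta H)\bigr)\geq0$ satisfy
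\begin{equation}\label{eq.gamma}
\sum_{p\notin S}\ \sum_{t\leq n_1}\gamma_{p,t}\,u_p(t)\log p\leq\eta\log n!_E .
\end{equation}
(Terms with $u_p(t)=0$ are omitted, here and below.)

\textit{Step 4: Summing over the windows.} Let $W_s=\{a_s,\ldots,a_{s+H}\}$ for $0\leq s\leq n_1-H$, and let $\varphi(r)=\min\{r,H+1-r\}$. Fix $s$ and $p\notin S$, and put $U=\sum_{r=1}^Hu_p(s+r)$. If $U=0$, then $v_p(V(W_s))=0$ by Lemma~\ref{lem.window} \textbf{(a)}. Otherwise, let $\bar r=U^{-1}\sum_rr\,u_p(s+r)$. The same lemma gives
\[
v_p(V(W_s))\leq U\varphi(\bar r)\leq\sum_{r=1}^Hu_p(s+r)\bigl(\varphi(r)+|r-\bar r|\bigr).
\]
We always have $|r-\bar r|\leq H$. Now let $\eta H<r\leq H-\eta H$, and assume that $t=s+r$ has $u_p(t)>0$. The jumps within distance $\eta H$ of $t$ are all counted in $U$, and $U\leq\mu_{p,t}(H)$. So these jumps make up a proportion at least $e^{-\gamma_{p,t}}\geq1-\gamma_{p,t}$ of $U$. Hence $|r-\bar r|\leq(\eta+\gamma_{p,t})H$ for such $r$.

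As $s$ varies, each $t$ occurs at most once in each position $r$. Also, $\sum_r\varphi(r)\leq(H+1)^2/4\leq(1/4+\eta)H^2$. Therefore
\[
\sum_sv_p(V(W_s))\leq H^2\sum_{t\leq n_1}u_p(t)\left(\frac14+4\eta+\gamma_{p,t}\right)\qquad\text{for $p\notin S$.}
\]
For $p\in S$, Lemma~\ref{lem.window} \textbf{(a)} gives $\sum_sv_p(V(W_s))\leq H^2w_p(n)$. Combining these bounds with \eqref{eq.size}, \eqref{eq.S} and \eqref{eq.gamma}, we obtain
\[
\sum_s\log V(W_s)\leq\left(\frac14+10\eta\right)H^2nL .
\]

The number $\omega$ of windows is at least $(1-2\eta)n$. There are $\omega H(H+1)$ triples $(s,a,b)$ with distinct $a,b\in W_s$, and the mean of $\log|a-b|$ over them is at most
\[
\frac{1/2+20\eta}{1-2\eta}\,L\leq\left(\frac12+\frac\eps4\right)L .
\]
Call $a$ and $b$ close if $\log|a-b|\leq(1/2+\eps)L$. Since $\log|a-b|\geq0$, Markov's inequality shows that $a$ and $b$ are close in at least $\eps\omega H(H+1)$ triples. The elements $a$ that are close to fewer than $\eps H/2$ other elements of $A_n$ account for at most $\eps\omega H(H+1)/2$ of these. Any other $a$ accounts for at most $H(H+1)$. Hence at least $\eps\omega/2\geq\eps n/4$ elements are close to at least $\eps H/2$ others. Since $H\to\infty$ as $N\to\infty$, this proves \textbf{(b)}.
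\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem~\ref{thm.cluster}]
Choose $\eps'\in(0,1/10]$ with $(1/2+\eps')/(1-\eps')<1/2+\eps$, and let $D=2/\theta(\eps')$. The hypothesis and Lemma~\ref{lem.ell} \textbf{(a)} give $\ell(m)\leq(m+1)^{1/D}+O(1)$. So Proposition~\ref{prop.close} applies with $\eps'$, and provides arbitrarily large $n$ with its properties \textbf{(a)} and \textbf{(b)}.

By property \textbf{(a)} and Lemma~\ref{lem.ell} \textbf{(a)}, at most $\eps'n/8$ elements $b\in E$ satisfy $2|b|<e^{(1-\eps')\ell(n)}$. Thus one of the elements $b$ in property \textbf{(b)} has $2|b|\geq e^{(1-\eps')\ell(n)}$. At least $k$ elements of $E$ lie within distance $e^{(1/2+\eps')\ell(n)}=o(|b|^{1/2+\eps})$ of this $b$, and $|b|\to\infty$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.convex}]
Let $\eps\in(0,1/10]$. We first show that if $\ell(m)\leq m^{\theta(\eps)}$ for all large $m$, then
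\begin{equation}\label{eq.limsup}
\limsup_{j\to\infty}\frac{\log e_j}{\log j}\leq\frac2{(1-2\eps)(1-4\eps)}.
\end{equation}
For large $j$, apply Proposition~\ref{prop.close} with $k=1$ and $N=\lceil j^{1/(1-2\eps)}\rceil$. Put $L=\ell(n)$ and $m=\lfloor\eps n/8\rfloor$; then $m\geq j$. By property \textbf{(b)}, at least $m$ gaps of $E$ are at most $e^{(1/2+\eps)L}$. By convexity, this holds for the first $m$ gaps. Hence property \textbf{(a)} and Lemma~\ref{lem.ell} \textbf{(a)} give
\[
(1-\eps)L\leq\ell(m)\leq\log(e_m-e_0)\leq\log n+(1/2+\eps)L .
\]
So $L\leq2\log n/(1-4\eps)$. Substituting this back gives $\log(e_j-e_0)\leq2\log N/(1-4\eps)$, which proves \eqref{eq.limsup}.

Now set $\theta_0=\theta(1/10)/2$, and assume that \textbf{(iii)} fails. Then $\ell(m)\leq\log(e_m-e_0)\leq m^{\theta(1/10)}$ for all large $m$. By \eqref{eq.limsup}, the sequence $(e_j)$ grows polynomially. Hence $\ell(m)=O(\log m)$, and \eqref{eq.limsup} holds for every $\eps$. Thus $e_j\leq j^{2+o(1)}$.

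If $E$ is not linear, then Theorem~\ref{thm.dense} gives $e_j\geq j^{2-o(1)}$, and \textbf{(ii)} holds. If $E$ is linear, then its gaps are multiples of some $d>0$ and are eventually equal to $d$. By convexity they all equal $d$, and \textbf{(i)} holds.
\end{proof}

\section{Relation to the inverse sieve problem}

Our results do not settle Bhargava's question in full. They single out the exponent $1/2$, but they do not identify the sets that attain it. Nor do they exclude sparser sets of polynomial growth that consist of tight clusters.

\begin{question}
Let $E$ be orderable, and assume that $|E\cap[-x,x]|\geq x^c$ for some $c>0$ and all large $x$. Must $E$ be linear, or an affine image of the squares or of the triangular numbers?
\end{question}

This resembles the inverse problem for the large sieve, which predicts that a set of about square-root size occupying only half of the classes modulo each prime comes from a quadratic polynomial; see \cite{GreHar14,CMPY26}. Orderable sets may be a more tractable case, since they satisfy the exact divisibilities \eqref{eq.greedy}.

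The constant $\theta_0$ that our proof gives is small, whereas geometric progressions suggest the following.

\begin{question}
Does Theorem~\ref{thm.convex} hold for every $\theta_0<1$?
\end{question}

\section{Appendix: A moment form of the large sieve}

The lemma below combines two standard tools: the band-limited majorants of the large sieve \cite{Montgo78}, and tail bounds under limited independence \cite{ScSiSr95}.

\begin{lemma}\label{lem.sieve}
Let $P$ be an arithmetic progression of $y$ integers with common difference $M$. Let $k$ be a positive integer, and let $\calP$ be a set of primes $p\nmid M$ with $p^{2k}\leq y$. Let $L,W>0$. For each $p\in\calP$, let $g_p:\ZZ\to[-L,L]$ be a $p$-periodic function with mean $0$, and assume that the means of the $g_p^2$ add up to at most $W$. Then, for each $s>0$,
\[
\Bigl|\Bigl\{z\in P\ \Big|\ \sum_{p\in\calP}g_p(z)\geq s\Bigr\}\Bigr|\leq5y\left(\frac{11\max\{k^2L^2,\,kW\}}{s^2}\right)^k .
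\]
\end{lemma}

\begin{proof}
Write $P=\{c+Mt\mid1\leq t\leq y\}$, and set $\Phi(t)=\bigl(\sum_pg_p(c+Mt)\bigr)^{2k}\geq0$. This periodic function is a linear combination of characters $e^{2\pi i\alpha t}$, where each $\alpha$ is rational with denominator at most $y$. Let $\overline\Phi$ be its mean. The function
\[
\psi(t)=\left(\frac{\sin(\pi t/(2y))}{\pi t/(2y)}\right)^2
\]
is at least $4/\pi^2$ on $[-y,y]$ and has integral $2y$. Its Fourier transform vanishes outside $[-1/(2y),1/(2y)]$. So Poisson summation gives $\sum_{t\in\ZZ}\psi(t)\Phi(t)=2y\overline\Phi$, and hence $\sum_{t=1}^y\Phi(t)\leq5y\overline\Phi$.

By the Chinese remainder theorem, $\overline\Phi=\EE Y^{2k}$, where $Y$ is a sum of independent random variables distributed like the $g_p$. Let $b=\min\{1/L,\sqrt{k/W}\}$. Since $e^u\leq1+u+u^2$ for $|u|\leq1$, we have $\EE e^{\pm bY}\leq e^{b^2W}\leq e^k$. From $u^{2k}\leq(2k)!\cosh u$, we obtain
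\[
\EE Y^{2k}\leq(2k)^{2k}b^{-2k}e^k=\bigl(4e\max\{k^2L^2,kW\}\bigr)^k .
\]
Since $4e<11$, the lemma follows from Markov's inequality.
\end{proof}

\end{document}
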